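\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\renewcommand{\div}{\operatorname{div}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\R}{\mathbb R}
\newcommand{\pa}{\partial}
\newcommand{\nS}{\nabla_{\Sigma}}
\newcommand{\dS}{\operatorname{div}_{\Sigma}}
\newcommand{\de}{\delta}
\newcommand{\ve}{\varepsilon}
\newcommand{\si}{\sigma}
\newcommand{\vp}{\varphi}
\newcommand{\vt}{\vartheta}
\newcommand{\cD}{\mathcal D}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\cF}{\mathcal F}
\newcommand{\bS}{\mathbb S}
\newcommand{\NN}[1]{[\![#1]\!]}

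\title{Finite-Time Collision and the Drag Law for a Smooth Body in a Heat-Conducting Ideal Gas with No-Slip Boundary Conditions in 3D Bounded Domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study a smooth convex body moving freely through a viscous, heat-conducting ideal gas in a convex container. The gas sticks to both surfaces, which are kept at a fixed temperature. For every adiabatic exponent $\gamma>1$ and for regular data of any size, we show that if the mass of the gas is small, the body follows an ordinary differential equation up to the moment of contact, provided that this equation predicts a nondegenerate impact. The drag at distance $h$ from the wall is of order $\log(1/h)$, instead of the order $1/h$ found in an incompressible fluid. The strong solution exists until the body hits the wall, and the impact speed is not zero. The density blows up while the temperature stays bounded. In particular, a ball of any mass, dropped from any height in a sufficiently dilute gas, reaches the bottom of an axisymmetric container in finite time.
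\end{abstract}

\textbf{Keywords:} Navier--Stokes--Fourier system; fluid--rigid body interaction; collision; no-slip boundary condition; effective viscous flux.

\textbf{AMS subject classifications:} 35Q35, 74F10, 76N10, 35B44

\section{Introduction}

Let $\Omega\subset\R^3$ be a bounded convex domain with smooth boundary. Let $B$ be a compact convex body with smooth boundary $\Sigma$ and centre of mass at the origin. In the position $q=(X,\mathsf O)\in\R^3\times SO(3)$ the body occupies $B(q)=X+\mathsf OB$, and a gas fills $\cF(q)=\Omega\setminus B(q)$. The gas obeys the Navier--Stokes--Fourier system
\begin{equation}\label{nsf}
\begin{cases}
\rho_t+\div(\rho u)=0,\\
\rho D_tu+\nabla P=Lu+\rho\mathbf f,\\
c_v\rho D_t\theta+P\div u=\kappa\Delta\theta+Q(\nabla u),
\end{cases}
\end{equation}
where $\rho,u,\theta$ are its density, velocity and temperature, $D_t=\pa_t+u\cdot\nabla$, and
\[
P=R\rho\theta,\quad \bS(\nabla u)=\mu(\nabla u+\nabla u^T)+\lambda(\div u)I,\quad Lu=\div\bS(\nabla u),\quad Q(\nabla u)=\bS(\nabla u):\nabla u .
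\]
The constants satisfy $R,\kappa,\mu>0$, $2\mu+3\lambda\ge0$ and $c_v=R/(\gamma-1)$ with $\gamma>1$. Gravity is a constant vector $\mathbf f$, which may vanish.

The body has velocity $\xi=(V,\omega)$, that is, its points move with $u_B=V+\omega\times(x-X)$. Let $M$ be its mass, $\mathsf J$ its inertia tensor, $\mathbb M=\operatorname{diag}(MI,\mathsf O\mathsf J\mathsf O^T)$, and $n$ its outer normal. Newton's laws read
\begin{equation}\label{body}
\begin{gathered}
X'=V,\qquad \mathsf O'=\omega\times\mathsf O,\qquad (\mathbb M\xi)'=\mathfrak F+(M\mathbf f,0),\\
\mathfrak F=\int_{\pa B(q)}\big((\bS-PI)n,\ (x-X)\times(\bS-PI)n\big)\,dS .
\end{gathered}
\end{equation}
We impose the boundary conditions
\begin{equation}\label{bc}
u=u_B\ \text{ on }\pa B(q),\qquad u=0\ \text{ on }\pa\Omega,\qquad \theta=1\ \text{ on }\pa\cF(q),
\end{equation}
and the initial conditions
\begin{equation}\label{ic}
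(\rho,u,\theta,q,\xi)|_{t=0}=(\de\varrho_0,u_0,\theta_0,q_0,\xi_0).
\end{equation}
The parameter $\de>0$ measures the mass of the gas. We ask whether $h=\operatorname{dist}(B(q),\pa\Omega)$ can vanish in finite time.

In an incompressible fluid the no-slip condition leads to a well-known paradox. The Stokes drag on a ball approaching a plane is of order $|h'|/h$ \cite{Br}, so the ball never arrives. Hillairet \cite{Hi} and Hillairet and Takahashi \cite{HT} proved this for the Navier--Stokes equations in two and three dimensions. Starovoitov \cite{St} showed that smooth bodies can at most meet with zero normal speed. Collisions reappear if the body is rough, as shown by G\'erard-Varet and Hillairet \cite{GH}, or if the fluid slips, as shown by G\'erard-Varet, Hillairet and Wang \cite{GHW}.

Compressibility has long been proposed as a third way out. Kyt\"omaa and Schmid \cite{KS} and Balmforth, Cawthorn and Craster \cite{BCC} studied its effect by formal asymptotics, and the latter found that it can produce contact in a lubrication model. For the full equations, Feireisl \cite{Fe} constructed barotropic weak solutions regardless of collisions. Strong solutions away from the wall were obtained by Boulakia and Guerrero \cite{BG} and, with heat conduction, by Haak, Maity, Takahashi and Tucsnak \cite{HMTT}. The closest collision theorem is due to Jin, Ne\v casov\'a, Oschmann and Roy \cite{JNOR}. It concerns a heavy body in vertical motion through a barotropic gas, whose tip has the profile $r^{1+\alpha}$, and it requires
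\[
\gamma>3,\qquad \alpha<\min\Big\{\frac13,\frac{3(\gamma-3)}{4\gamma+3}\Big\}.
\]
Ne\v casov\'a and Oschmann \cite{NO} extended it to heat-conducting and non-Newtonian fluids. In both papers the collision is caused by the roughness of the tip, and smooth bodies are excluded. Oschmann's survey \cite{Os} leaves two questions open for compressible fluids: whether a falling ball touches the ground, and whether its motion near the wall is described by an ordinary differential equation with a computable drag. We answer both for the system \eqref{nsf} when the mass of the gas is small.

We need some notation. For $x\in\cF(q)$, the \emph{gap width} $g$ is the length of the segment through $x$ that is normal to the body and joins the body to the wall. Thus $\min g=h$. A \emph{strong solution} on $[0,T]$ has $h>0$ and $\xi\in C^1$, and after transformation to a fixed domain it satisfies
\[
0<\rho\in C([0,T];W^{1,p}),\qquad u,\theta\in W^{2,1}_p=L^p(0,T;W^{2,p})\cap W^{1,p}(0,T;L^p)
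\]
for some $p>10$.

Given $(q,\xi)$, let $(U,\Theta)$ solve the problem obtained by putting $\rho=0$ in \eqref{nsf}:
\begin{equation}\label{static}
LU=0,\qquad \kappa\Delta\Theta=-Q(\nabla U)\quad\text{in }\cF(q),\qquad\text{with the conditions \eqref{bc}.}
\end{equation}
Define the symmetric resistance matrix by $\xi\cdot\cR(q)\xi=\int_{\cF(q)}Q(\nabla U)\,dx$. The \emph{drag equation} is
\begin{equation}\label{ode}
X'=V,\qquad \mathsf O'=\omega\times\mathsf O,\qquad (\mathbb M\xi)'=-\cR(q)\xi+(M\mathbf f,0).
\end{equation}
We say that a solution $(q^0,\xi^0)$ of \eqref{ode} ends in a \emph{regular impact} at a time $T^0<\infty$ if it has a limit $(q_c,\xi_c)$ as $t\uparrow T^0$ with the following properties:
\begin{itemize}
\item $B(q_c)$ touches $\pa\Omega$ at exactly one point;
\item the difference of the two second fundamental forms at that point is definite;
\item $u_B\cdot n>0$ at that point.
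\end{itemize}
We then put $(q^0,\xi^0)=(q_c,\xi_c)$ for $t\ge T^0$.

\begin{theorem}\label{th1}
Let $\gamma>1$ and $B(q_0)\subset\Omega$. Let $\varrho_0\in C^2$ and $u_0,\theta_0\in C^3$ on $\overline{\cF(q_0)}$ satisfy \eqref{bc} and $\varrho_0,\theta_0>0$. Suppose that the solution of \eqref{ode} starting from $(q_0,\xi_0)$ ends in a regular impact at time $T^0$. Then there are $\de_0,c,C>0$ such that, for $0<\de\le\de_0$, the problem \eqref{nsf}--\eqref{ic} has a unique strong solution on a finite interval $[0,T_\de)$, the pair $(q,\xi)$ extends continuously to $T_\de$, and
\begin{equation}\label{hit}
h(T_\de)=0,\qquad h'(T_\de)\le-c .
\end{equation}
For $t<T_\de$ one has $0<\theta\le C$ and
\begin{gather}
c\,\de/g\le\rho\le C\de/g,\label{rho}\\
|u-U|+|\theta-\Theta|+g|\nabla(u-U)|+g|\nabla(\theta-\Theta)|\le C\big(\de^{1/2}+e^{-ct/\de}\big),\label{close}
\end{gather}
where $U,\Theta$ correspond to $(q(t),\xi(t))$. Moreover,
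\begin{equation}\label{conv}
|T_\de-T^0|+\sup_{t\le T_\de}|(q,\xi)-(q^0,\xi^0)|\longrightarrow0\qquad\text{as }\de\to0 .
\end{equation}
\end{theorem}

The second theorem identifies the drag. For $q$ near $q_c$, let $u_n$ and $u_\tau$ be the normal and tangential parts of $u_B$ at the point of the body nearest to the wall. Let $\mathsf H$ be the Hessian of $g$ along the body at that point.

\begin{theorem}\label{th2}
Under the assumptions of Theorem \ref{th1},
\begin{equation}\label{drag1}
|\mathfrak F+\cR(q)\xi|\le C\big(\de^{1/2}+e^{-ct/\de}\big)(1+|\log h|)\qquad\text{for }t<T_\de .
\end{equation}
For $q$ near $q_c$,
\begin{equation}\label{drag2}
\xi\cdot\cR(q)\xi=\frac{2\pi}{\sqrt{\det\mathsf H}}\Big((2\mu+\lambda)|u_n|^2+\mu|u_\tau|^2\Big)\log\frac1h+O(|\xi|^2).
\end{equation}
\end{theorem}

\begin{corollary}\label{cor}
Let $\mathbf f\ne0$, and let $\Omega$ be invariant under rotations about a vertical axis. Let $B$ be a homogeneous ball. Assume that, when lowered along the axis, the ball first meets $\pa\Omega$ only at the lowest point, and that $\pa\Omega$ is less curved than the ball there (it may be flat). Release the ball from rest on the axis, with $u_0=0$ and $\theta_0=\varrho_0=1$. Whatever its mass and initial height, and for every $\gamma>1$, the ball hits the bottom in finite time with positive speed if $\de$ is small enough.
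\end{corollary}

\begin{remark}
Theorem \ref{th1} assumes no symmetry, and it does not restrict the size of $u_0$ or $\theta_0$ or the oscillation of $\varrho_0$. Regular impacts are not exceptional. Since $\log(1/h)$ is integrable, every state with $h>0$ that is close enough to a state with the three properties above leads to one.
\end{remark}

\begin{remark}
By \eqref{hit} and \eqref{rho}, $\sup\rho$ is comparable to $\de/(T_\de-t)$. The gas in the gap is compressed rather than expelled. Adiabatic compression would require an energy proportional to $\int_\Sigma g^{1-\gamma}$, which is unbounded when $\gamma\ge2$. Here the heat leaves through the two surfaces, and this is why no condition on $\gamma$ appears.
\end{remark}

\begin{remark}
Making $\de$ small is the same as fixing the density and multiplying $\mu,\lambda,\kappa,M,\mathsf J$ by a large number. We do not treat a large mass of gas, insulated surfaces, grazing contact, or the motion after the impact. The results concern the equations \eqref{nsf}; we make no claim about their physical accuracy in a very thin gap.
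\end{remark}

The proof adapts the way in which Cai and Li \cite{CL} and Chen, Huang and Shi \cite{CHS} bound the density for all time under slip boundary conditions. There the effective viscous flux $F=(2\mu+\lambda)\div u-P$ of Hoff \cite{Ho}, or its magnetic analogue, has a normal derivative on the boundary that is determined by the acceleration, with no viscous term. The pressure then acts as a damping in the continuity equation, and Zlotnik's argument \cite{Zl} applies.

Our problem is also one of infinite time, because the natural clock in the gap is $dt/g$. On this clock the pressure has an effect of order $\de$ which does not decay, so it cannot be neglected. The no-slip condition destroys the identity for the normal derivative of $F$. We show that the identity reappears across the whole of a closing gap, up to tangential derivatives whose contribution is integrable in time. This gives two-sided bounds for $\rho g$. We also borrow three classical devices: the primitive of the momentum used by Kazhikhov and Shelukhin \cite{KaS}, Kanel's combination of the velocity and the density gradient \cite{Ka}, and the separate treatment of tangential and normal derivatives due to Matsumura and Nishida \cite{MN}.

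Section 2 introduces coordinates, linear estimates and the identities for $F$. Sections 3 and 4 contain the a priori estimates, and Section 5 completes the proofs. The appendix records the standard estimates that we use.

\section{Preliminaries}

Throughout, $\nu=2\mu+\lambda$, and $\xi$ ranges over a fixed bounded set. The constants $c_*,C_*$ depend only on $\Omega$, $B$, the physical parameters and $(\varrho_0,u_0,\theta_0,q_0,\xi_0)$.

By convexity, the outer normal rays of the body are disjoint, and each of them crosses $\pa\Omega$ once and transversally. Hence $g=g(q,y)$, $y\in\Sigma$, is smooth up to the positions of contact. Since $g\ge0$,
\begin{equation}\label{sqrt}
|\nS g|\le C_*\sqrt g .
\end{equation}
We parametrize $\cF(q)$ by
\[
x=X+\mathsf Oy+z\,g(q,y)\,n,\qquad (y,z)\in\Sigma\times(0,1).
\]
Let $\mathsf K\ge0$ be the shape operator of $\Sigma$, and put $\mathsf A=\mathsf O(I+zg\mathsf K)^{-1}$ and $j=\det(I+zg\mathsf K)$. The chain rule gives $dx=gj\,dy\,dz$ and
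\begin{gather}
\cD:=g\nabla=N\pa_z+\mathsf Ag\nS,\qquad N=n-z\mathsf A\nS g,\qquad |N|\ge1,\label{D}\\
D_t=\pa_t+v\cdot\nS+W\pa_z,\qquad v=\mathsf A^T(u-u_B),\qquad gW=N\cdot(u-u_B)-zg_t .\label{Dt}
\end{gather}
From now on $\pa_t$ is taken at fixed $(y,z)$. Since the wall is at rest, $g_t=-(N\cdot u_B)|_{z=1}$. Thus $W=0$ at $z=0,1$. The rescaled density $\si=\rho gj/\de$ satisfies
\begin{equation}\label{mass}
\si_t+\dS(\si v)+(\si W)_z=0,\qquad P=\frac{\de R\si\theta}{gj}.
\end{equation}

Write $\pa=(g\nS,\pa_z)$. Vectors are differentiated componentwise. For a function $f$ of $(q,\xi,y,z)$, the notation $f=\cO(g^k)$ means that $|\pa^if|\le C_ig^k$ for all $i\ge0$, uniformly up to contact. We call $f$ \emph{admissible} if $f=\cO(1)$ and $\nS f=\cO(g^{-1/2})$. Functions that are smooth up to contact, such as $N$, $\mathsf A$ and $j^{\pm1}$, are admissible.

Since $g^2\pa_{x_i}\pa_{x_l}=\cD_i\cD_l-(\pa_{x_i}g)\cD_l$ and $\nabla g=\mathsf A\nS g$, the operators $g^2L$ and $g^2\Delta$ are uniformly elliptic operators in $\pa$ with smooth coefficients. By \eqref{sqrt},
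\begin{equation}\label{comm}
[\nS,\pa]=\cO(g^{-1/2})\,\pa .
\end{equation}
The corresponding parabolic operators are
\[
\cP_1=\de\si j^{-1}g\pa_t-g^2L,\qquad \cP_2=c_v\de\si j^{-1}g\pa_t-\kappa g^2\Delta .
\]

For $0<t_0\le T$ and $y_0\in\Sigma$ put $g_0=g(t_0,y_0)$. The \emph{cell} at $(t_0,y_0)$ is $\{|y-y_0|<c_*g_0\}\times(0,1)$, with $c_*$ small. The \emph{cylinder} $\mathcal C$ is the product of the cell with $(t_0-\de g_0,t_0)\cap(0,T)$. For small $\de$, $g$ is comparable to $g_0$ on $\mathcal C$ and on its double. For a weight $\varpi(t,y)>0$ and $p>10$ define
\[
\|f\|_{r,\varpi}=\sup_{t_0,y_0}\frac1{\varpi(t_0,y_0)}\Big(\frac1{\de g_0^3}\int_{\mathcal C}|f|^r\,dy\,dz\,dt\Big)^{1/r},\qquad
\NN f_\varpi=\|(\pa^2f,\de gf_t)\|_{p,\varpi}+\|(f,\pa f)\|_{\infty,\varpi},
\]
with the usual meaning for $r=\infty$.

\begin{lemma}\label{lin}
Suppose that $h>0$, $\si+\si^{-1}+|\pa\si|\le K$ and $g|\si_t|\le\de^{-1/2}$ on $[0,T]$. There is $c_0=c_0(K)\in(0,1]$ with the following property. Put
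\[
\ve(t)=\de^{1/2}+e^{-c_0t/\de},
\]
and let $\varpi=g^k$ or $\varpi=\ve g^k$ with $k\le0$. If $\de$ is small, $\cP\in\{\cP_1,\cP_2\}$ and $f=0$ at $z=0,1$, then
\begin{equation}\label{lin1}
\NN f_\varpi\le C\big(\|\cP f\|_{p,\varpi}+\|f(0)\|_{C^2}\big).
\end{equation}
If $\cP f=f_0+\pa\cdot f_1$, then
\begin{equation}\label{lin2}
\|\pa f\|_{p,\varpi}+\|f\|_{\infty,\varpi}\le C\big(\|f_0\|_{p/2,\varpi}+\|f_1\|_{p,\varpi}+\|f(0)\|_{C^2}\big).
\end{equation}
Here $C=C(K,k,p)$. For fixed $q$ and any real $k$, if $f=0$ at $z=0,1$ and $g^2Lf$ or $g^2\Delta f$ is $\cO(g^k)$, then $f=\cO(g^k)$.
\end{lemma}

\begin{proof}
Subtracting $e^{-t/\de}f(0)$ changes $\cP f$ by at most $C\varpi\|f(0)\|_{C^2}$. So we may assume $f(0)=0$ and extend $f$ by zero to $t<0$. On a doubled cylinder, rescale $y$ by $g_0$ and $t$ by $\de g_0$, and divide by the coefficient of the time derivative. Lemma \ref{A1} then reduces both estimates to
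\begin{equation}\label{L2}
\|f\|_{2,\varpi}\le C\|(f_0,f_1)\|_{2,\varpi}.
\end{equation}

Fix $(t_0,y_0)$. For $t\le t_0$, $l=|k|+3$ and a small $\eta$ with $\de\le\eta^3$, put
\[
d=g_0+\eta\min(|y-y_0|,\eta)+\eta^3(t_0-t)/\de,\qquad \chi=\varpi^{-1}g^k\min(g,\eta)^l\,d^{-3l}.
\]
By \eqref{sqrt}, $g\le C_*(g_0+|y-y_0|^2+t_0-t)$. Hence $g\le C_*d$ where $|y-y_0|\le\eta$, and $g\le C_*\eta^{-2}d$ everywhere. It follows that
\[
g|\nS\log\chi|+\de g|\pa_t\log\chi|\le C(l)\sqrt\eta+C_*c_0 .
\]
Multiply the equation by $\chi^2f$ and integrate against $g^{-2}dx\,dt=jg^{-1}dy\,dz\,dt$. The elliptic term controls $\iiint\chi^2g^{-1}|\pa f|^2$. By Poincar\'e's inequality in $z$ it also controls $\iiint\chi^2g^{-1}|f|^2$. The terms containing $\si_t$ or a derivative of $\chi$ are absorbed if we choose first $c_0$, then $\eta$, then $\de$ small. Therefore
\[
\iiint\chi^2g^{-1}|f|^2\le C\iiint\chi^2g^{-1}(|f_0|^2+|f_1|^2).
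\]
Cover the region of integration by cylinders with bounded overlap. On each of them the weights are comparable to constants. Since $\chi^2\varpi^2g^{-1}\le Cd^{2k-1-4l}$, the right side is at most $C\de g_0^{2k+2-4l}\|(f_0,f_1)\|_{2,\varpi}^2$. On the cylinder at $(t_0,y_0)$ we have $\chi^2g^{-1}\ge c\,\varpi^{-2}g_0^{2k-1-4l}$. This proves \eqref{L2}.

The stationary assertion follows from the same argument without the time variable, together with local Schauder estimates.
\end{proof}

\begin{lemma}\label{qs}
Let $b=(1-z)u_B|_{z=0}$. Then $U-b=\cO(g^{1/2})$ and $\Theta\ge1$. The functions $U,\Theta$ and their $\xi$-derivatives are admissible. At fixed $(y,z)$, $\pa_qU$ and $\pa_q\Theta$ are $\cO(g^{-1/2})$.
\end{lemma}

\begin{proof}
The field $b$ is smooth and affine in $z$, while $\pa_zN$ and $\nabla g$ are $\cO(g^{1/2})$. Hence $g^2Lb$ is smooth and $\cO(g^{1/2})$. Lemma \ref{lin} gives $U-b=\cO(g^{1/2})$, so $U$ is admissible. Differentiating the equation for $U-b$ in $q$ costs at most one factor $g^{-1}$. Thus $\pa_qU=\cO(g^{-1/2})$.

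Next, $\kappa g^2\Delta\Theta=-Q(\cD U)$ is admissible and nonpositive. Hence $1\le\Theta=\cO(1)$. Applying $\nS$ and using \eqref{comm}, we get $\nS\Theta=\cO(g^{-1/2})$. The $q$-derivative of the operator $g^2\Delta$ has the form $\cO(1)\pa^{\le2}+\cO(1)\pa^{\le1}\nS$. Hence $\pa_q\Theta=\cO(g^{-1/2})$ as well. Finally, $U$ and $\Theta$ are polynomials in $\xi$.
\end{proof}

Put
\[
w=u-U,\qquad \vt=\theta-\Theta,\qquad \vp=(w,\vt),\qquad \vp'=(w',\vt')=\nS\vp .
\]
These functions vanish at $z=0,1$. Since $N\cdot u_B$ varies by $\cO(g^{1/2})$ across the gap, \eqref{Dt} and Lemma \ref{qs} give
\begin{equation}\label{vW}
v=(\text{admissible})+\mathsf A^Tw,\qquad gW=\cO(g^{1/2})+N\cdot w .
\end{equation}
Multiplying the last two equations of \eqref{nsf} by $g^2$, we obtain
\begin{equation}\label{pert}
\cP_1w=\de\mathsf f_1,\qquad \cP_2\vt=\de\mathsf f_2+Q(\cD u)-Q(\cD U),
\end{equation}
where
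\begin{align*}
\mathsf f_1&=-\si j^{-1}\big(gU_t+(v\cdot g\nS+gW\pa_z)u-g\mathbf f\big)-R(\cD-\nabla g)(\si\theta/j),\\
\mathsf f_2&=-c_v\si j^{-1}\big(g\Theta_t+(v\cdot g\nS+gW\pa_z)\theta\big)-R\si\theta j^{-1}\,\cD\cdot u .
\end{align*}
By Lemma \ref{qs}, both have the form
\begin{equation}\label{form}
\si\Phi_1(\vp,\pa\vp)+\Phi_2(\vp)\,\pa\si+\si\Phi_3\,g\xi' .
\end{equation}
Here $\Phi_1,\Phi_2$ are polynomials with admissible coefficients, and $\Phi_3$ is admissible.

We now derive the identities for the effective viscous flux. Set
\[
F=\nu\div u-P,\quad \mathbf n=\frac N{j|N|^2},\quad m=\mathbf n\cdot u,\quad a=\nS\log\si,\quad Y=\frac\nu\si\,\pa_z\log\si+\de m .
\]

\begin{lemma}\label{flux}
A strong solution satisfies
\begin{gather}
F_z=\de\si D_tm+E_1,\label{Fz}\\
\nu D_t\log\si+P+F=\nu(g_t/g+E_2),\label{S}\\
D_ta=-\nS(\dS v+W_z)-[\nS,v\cdot\nS]\log\si-\nS W\,\pa_z\log\si,\label{a}\\
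D_tY+\frac P\nu(Y-\de m)+\frac{\de R}g\,\pa_z\frac\theta j=(Y-\de m)\dS v-\frac1\si\big(\nu v_z\cdot a+E_1-\nu\pa_zE_2\big).\label{Y}
\end{gather}
Here, with a smooth tensor $\mathsf T$,
\begin{equation}\label{E}
E_1=\mathsf T\,g\nS(\nabla u,P)-\de\si(u\cdot D_t\mathbf n+\mathbf n\cdot\mathbf f),\qquad E_2=\cO(g^{-1/2})\cdot(u-u_B),
\end{equation}
and $D_t\mathbf n$ is affine in $u$ with coefficients $\cO(g^{-1/2})$.
\end{lemma}

\begin{proof}
The momentum equation is $g\rho(D_tu-\mathbf f)=\cD F-\mu\,\cD\times\curl u$. Take the scalar product with $N/|N|^2$ and use \eqref{D}. The normal derivative of the vorticity drops out because $N\cdot(N\times\pa_z\curl u)=0$. This gives \eqref{Fz}. The claim about $D_t\mathbf n$ follows from $\pa_z\mathbf n=\cO(g^{1/2})$.

Equation \eqref{S} is the identity $\div u=-D_t\log\rho$, with $E_2=v\cdot\nS\log g+D_t\log j$. Here $j$ is a function of $y$ and $zg$, and $D_t(zg)=n\cdot(u-u_B)$.

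Equation \eqref{a} is the tangential gradient of $D_t\log\si=-\dS v-W_z$. The same relation gives
\[
\pa_zD_t\log\si=\si D_t\big(\si^{-1}\pa_z\log\si\big)-(\dS v)\,\pa_z\log\si+v_z\cdot a .
\]
Differentiate \eqref{S} in $z$, insert this formula and \eqref{Fz}, and divide by $\si$. The result is \eqref{Y}.
\end{proof}

The only second derivatives of $\vp$ in \eqref{a} and \eqref{Y} are the components of $\pa w'$. More precisely, since $\pa_z\log\si=\si(Y-\de m)/\nu$,
\begin{equation}\label{str}
gD_t(ga,Y)=\Psi_1(\si,\si^{-1},ga,Y,\vp,\pa\vp)+\Psi_2(\si^{-1})\,g\pa w',
\end{equation}
where $\Psi_1,\Psi_2$ are polynomials with coefficients $\cO(1)$.

We end with the local theory, which is similar to that of \cite{HMTT}.

\begin{lemma}\label{loc}
For any $\de>0$ and $p>10$, the data of Theorem \ref{th1} generate a unique strong solution on a maximal interval $[0,T^*)$, and $\theta>0$. If $T^*<\infty$, then
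\[
\sup_{t<T^*}\big(h^{-1}+|\xi|+\|\si^{-1}\|_{L^\infty}+\|\si\|_{W^{1,p}}\big)+\|\vp\|_{W^{2,1}_p(0,T^*)}=\infty .
\]
On $[0,T]$ with $T<T^*$ one has $a,Y\in L^\infty(0,T;W^{1,p})$ and $w'\in W^{2,1}_p$. In particular, $\pa\si$ is continuous.
\end{lemma}

\begin{proof}
For existence we need only $\si(0)\in W^{1,p}$ and $\vp(0)\in W^{2-2/p,p}$. Consider the pairs $(\vp,\xi)$ with the prescribed initial and boundary values, $\|\vp\|_{W^{2,1}_p}\le R_1$ and $|\xi'|\le R_1$. They form a convex set, which is compact in $C([0,T];C^1)\times C([0,T])$ because $p>5$. For small $T$, the quantities $\vp,\pa\vp,\xi,h^{-1}$ are bounded independently of $R_1$. So are $\|\si\|_{W^{1,p}}$ and $\si^{-1}$ for the solution of \eqref{mass}.

Define a new $\xi$ by integrating \eqref{body}. Define a new $\vp$ by solving \eqref{pert}, with right sides computed from the old pair and the new $\xi'$. These right sides are bounded in $L^\infty(0,T;L^p)$ independently of $R_1$. By Lemma \ref{A1}, this continuous map preserves the set if $R_1$ is large and $T$ is small. Schauder's theorem gives a solution. Its time of existence depends only on the norms just listed, which proves the continuation criterion. The maximum principle gives $\theta>0$.

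Uniqueness follows from the $L^2$ energy estimate for the difference of two solutions in the variables $(y,z)$, with vectors expressed in the frame of the body. The difference of the velocities is rigid at $z=0$, so the boundary term cancels against \eqref{body}. The remaining terms contain $\nabla\si$, $u_t$, $\theta_t$, $\nabla^2u$, $\nabla^2\theta$ only as $L^p$ coefficients, and they are controlled by $H^1\subset L^6$ and Gronwall's inequality.

For the last assertion, regard \eqref{a}, \eqref{Y} and the tangential gradient of the first equation in \eqref{pert} as a linear system
\[
D_t(a,Y)=A_1(a,Y)+A_2\pa w'+A_3,\qquad \cP_1w'=A_4a+A_5\pa a+A_6 .
\]
The coefficients are determined by the strong solution. They satisfy $A_1,A_3\in L^p(W^{1,p})$, $A_2,A_5\in L^\infty(W^{1,p})$ and $A_4,A_6\in L^p(L^p)$. On a time interval of length $\tau$ the transport equation gains a factor $\tau^{1-1/p}$. So successive approximation gives a solution with $(a,Y)\in L^\infty(W^{1,p})$ and $w'\in W^{2,1}_p$ on all of $[0,T]$. The $L^2$ energy estimate for this linear system shows that it coincides with the original $(a,Y,w')$.
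\end{proof}

\section{A priori estimates (I): lower order estimates}

For $q$ near $q_c$, the function $g(q,\cdot)$ has a unique nondegenerate minimum point $y(q)$. Moreover, $g$ is comparable to $h+|y-y(q)|^2$, and $h'=-u_B\cdot n$ at $y(q)$. We can therefore fix $t_1\in(0,T^0)$ and $r_0>0$ such that every motion which stays within $r_0$ of $(q^0,\xi^0)$ on $[0,T]$ has
\begin{equation}\label{h1}
h\ge c_*\quad\text{for }t\le t_1,\qquad h'\le-c_*\quad\text{for }t\ge t_1 .
\end{equation}
For such a motion,
\begin{equation}\label{h2}
T\le C_*,\qquad g(t,y)\ge h(t)\ge c_*(T-t),\qquad \int_\Sigma\frac{dy}g\le C_*(1+|\log h|).
\end{equation}
The main step is the following proposition.

\begin{proposition}\label{prop}
There are $K,K_1,p$ and $\de_0$ with the following property. Let $\de\le\de_0$, and let a strong solution with exponent $p$ satisfy on $[0,T]$
\begin{equation}\label{boot}
\si+\si^{-1}+|\pa\si|\le K,\qquad |\vp|+|\pa\vp|\le K_1,\qquad |(q,\xi)-(q^0,\xi^0)|\le r_0 .
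\end{equation}
Then these inequalities hold with $K/2$, $K_1/2$ and $r_0/2$ on the right. The initial data satisfy the improved inequalities.
\end{proposition}

\begin{proof}
This follows from Lemmas \ref{l1}, \ref{l2}, \ref{l6} and \ref{l7} below.
\end{proof}

We assume \eqref{boot} until the end of Section 4. The constants are chosen in the order $K,K_1,p,\de_0$. A constant $C$ may depend on $K,K_1,p$, whereas $c_*$ and $C_*$ may not. No constant depends on $\de$ or $T$, and $\de$ is always small in terms of $K,K_1,p$.

By \eqref{mass} and \eqref{vW}, $g|\si_t|\le C$, so Lemma \ref{lin} applies. We shall often use that
\begin{equation}\label{layer}
g\ge c_*\ \text{ and }\ \ve\le2\quad\text{for }t\le\de^{1/2},\qquad \ve\le2\de^{1/2}\quad\text{for }t\ge\de^{1/2}.
\end{equation}

\begin{lemma}\label{l1}
We have $|\xi'|\le C(1+|\log h|)$, $\|g\xi'\|_{p,1}\le C|\log\de|$, and
\begin{equation}\label{phi}
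\NN\vp_\ve\le C(K,p),
\end{equation}
where the last constant does not depend on $K_1$.
\end{lemma}

\begin{proof}
Since $|\nabla u|+P\le C/g$, the first bound follows from \eqref{body} and \eqref{h2}. By \eqref{h2} again, the $L^p$ average of $g|\xi'|$ over a cylinder is at most $Cg_0(1+|\log(\de g_0)|)$. This is the second bound.

Now \eqref{form} gives $\de\|\mathsf f_i\|_{p,1}\le C\de|\log\de|\le\de^{1/2}$, so that $\|\de\mathsf f_i\|_{p,\ve}\le1$. By \eqref{lin1}, $\NN w_\ve\le C(K,p)$. Then $|Q(\cD u)-Q(\cD U)|\le C(K,p)\ve$, and \eqref{lin1} applies to $\vt$.
\end{proof}

We use \eqref{phi} with the exponent $12$ to fix $K_1$ in terms of $K$, so that $|\vp|+|\pa\vp|\le K_1/2$. We also note that
\begin{equation}\label{late}
\theta\ge\tfrac12,\qquad |u|+|\pa u|+\theta+|\pa\theta|\le C_*\qquad\text{for }t\ge\de^{1/2}.
\end{equation}

\begin{lemma}\label{l2}
The estimate \eqref{drag1} holds on $[0,T]$. Moreover, $\sup_{[0,T]}|(q,\xi)-(q^0,\xi^0)|\to0$ as $\de\to0$, uniformly in $T$.
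\end{lemma}

\begin{proof}
By Green's formula, the force and torque produced by $\bS(\nabla U)$ equal $-\cR(q)\xi$. Hence
\[
|\mathfrak F+\cR(q)\xi|\le C\int_\Sigma(|\nabla w|+P)|_{z=0}\,dy\le C\ve\int_\Sigma\frac{dy}g ,
\]
which gives \eqref{drag1}.

Let $t_1<t_2<T^0$. The vector field of \eqref{ode} is smooth near the path $(q^0,\xi^0)([0,t_2])$. So Gronwall's inequality bounds the difference of the two motions by $C(t_2)\de^{1/2}$ for $t\le t_2$. By \eqref{h1}, at most a time $h(t_2)/c_*$ remains after $t_2$. During this time $(q,\xi)$ changes by at most $Ch(t_2)^{1/2}$, by Lemma \ref{l1}. Take $t_2$ close to $T^0$, and then $\de$ small.
\end{proof}

Next we estimate transported quantities. Along a particle path,
\begin{equation}\label{path}
g(s)\ge c_*\big(g(t)+t-s\big)\qquad\text{for }0\le s\le t\le T .
\end{equation}
For $s\le\de^{1/2}$ this follows from \eqref{layer}. For later $s$ it follows from \eqref{h2} and $|D_tg|\le C_*$. The same inequality holds for fixed $y$. Define
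\[
\langle f\rangle_k=\sup_{t_0,y_0}g_0^k\Big(g_0^{-2}\int_{\rm cell}|f(t_0)|^p\,dy\,dz\Big)^{1/p}.
\]
Then $\|f\|_{p,g^{-k}}\le C\langle f\rangle_k$.

\begin{lemma}\label{l3}
Suppose that $|D_tf|\le\Lambda_0g^{-1}|f|+|f_1|+|f_2|$ and $k>2/p+\Lambda_0/c_*$, with $c_*$ from \eqref{path}. Then
\[
\langle f\rangle_k\le C\big(\|f(0)\|_{L^\infty}+\|f_1\|_{p,g^{-k-1}}+\de^{1/2}\|f_2\|_{p,\ve g^{-k-1}}\big).
\]
\end{lemma}

\begin{proof}
Put $G(s)=g_0+t_0-s$. Since $|v|\le C$, the particles which occupy the cell at time $t_0$ lie at time $s$ in
\[
\mathcal T(s)=\{|y-y_0|\le c_*g_0+C(t_0-s)\}\times(0,1).
\]
On this set $g$ is comparable to $G(s)$, by \eqref{h2} and the Lipschitz continuity of $g$.

The flow preserves the measure $\si\,dy\,dz$. By \eqref{path}, the Gronwall factor between the times $s$ and $t_0$ is at most $C(G/g_0)^{\Lambda_0/c_*}$. With $\beta=2/p+\Lambda_0/c_*$, Minkowski's inequality gives
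\[
\Big(g_0^{-2}\!\int_{\rm cell}|f(t_0)|^p\Big)^{\frac1p}\le Cg_0^{-\beta}\|f(0)\|_{L^\infty}+C\sum_{i=1}^2\int_0^{t_0}\Big(\frac G{g_0}\Big)^\beta\Big(G^{-2}\!\int_{\mathcal T(s)}|f_i|^p\Big)^{\frac1p}ds .
\]
Cut $(0,t_0)$ into intervals of length comparable to $\de G$. Over each of them the sets $\mathcal T(s)$ are covered by a bounded number of cylinders. So the term with $f_1$ is at most
\[
C\|f_1\|_{p,g^{-k-1}}\int_{g_0}^\infty(G/g_0)^\beta G^{-k-1}dG\le Cg_0^{-k}\|f_1\|_{p,g^{-k-1}} .
\]
For $f_2$ the integrand has the extra factor $\ve(s)$, and this gains $\de^{1/2}$ by \eqref{layer}.
\end{proof}

The assumption \eqref{boot} allows tangential derivatives of size $1/g$, which is not integrable in time. The next lemma improves on this.

\begin{lemma}\label{l4}
$\langle a\rangle_{2/3}+\|\pa\vp'\|_{p,\ve g^{-2/3}}+\|\vp'\|_{\infty,\ve g^{-2/3}}\le C$.
\end{lemma}

\begin{proof}
Denote the sum of the last two norms by $\mathcal W$. Apply $\nS$ to \eqref{pert}. By \eqref{comm} and \eqref{form},
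\begin{equation}\label{tan}
\cP_1w'=\de\Phi_2\,\pa(\si a)+S_1,\qquad \cP_2\vt'=S_2+S_3,
\end{equation}
where $|S_3|\le C|\pa w'|$ and
\begin{equation}\label{Si}
\begin{split}
|S_1|+|S_2|\le{}&C\big(|a|+g^{-1/2}\big)\big[\de g|\vp_t|+|\pa\vp|+|\pa^2\vp|+\de+\de g|\xi'|\big]\\
&+C\de\big(|\vp'|+|\pa\vp'|\big).
\end{split}
\end{equation}
The square bracket is bounded in $\|\cdot\|_{p,\ve}$ by Lemma \ref{l1}. Write $\Phi_2\pa(\si a)=\pa(\Phi_2\si a)-(\pa\Phi_2)\si a$. Use H\"older's inequality and \eqref{lin2}, first for $w'$ and then for $\vt'$. This gives
\begin{equation}\label{W1}
\mathcal W\le C(1+\langle a\rangle_{2/3})+C\de\mathcal W .
\end{equation}

By \eqref{vW}, \eqref{E} and \eqref{phi},
\begin{equation}\label{err}
\begin{split}
|v|+|\nS v|+g|\nS^2v|+g|\nS W|&+g|\nS W_z|+|E_2|+|\pa_zE_2|\\
&\le C_*g^{-1/2}+C\big(\ve g^{-1/2}+|w'|+|\pa w'|\big).
\end{split}
\end{equation}
The same bound holds for $E_1$ if $C\de(|a|+|\vt'|)$ is added on the right. Since $g|a|+|\pa_z\log\si|\le C$, equation \eqref{a} yields
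\begin{equation}\label{Da}
|D_ta|\le Cg^{-3/2}+Cg^{-1}\big(|w'|+|\pa w'|\big).
\end{equation}
Lemma \ref{l3} with $\Lambda_0=0$ gives $\langle a\rangle_{2/3}\le C(1+\de^{1/2}\mathcal W)$. All these norms are finite, because $h>0$ on $[0,T]$. Combining the last inequality with \eqref{W1} proves the lemma.
\end{proof}

\section{A priori estimates (II): higher order estimates and the density}

To follow single particles we need a pointwise form of Lemma \ref{l4}. We obtain it by interpolating with a crude bound for one more derivative. Put
\[
J(t,y)=\ve^{1/2}g^{-3/4}+\sup_z|\pa w'| .
\]

\begin{lemma}\label{l5}
If $p$ is large enough in terms of $K$ and $K_1$, then along every particle path, and also for every fixed $y$,
\begin{equation}\label{J}
\int_0^tJ\,ds\le C\de^{1/4},\qquad \int_0^t\frac Jg\,ds\le C\de^{1/4}g(t)^{-3/4}.
\end{equation}
Moreover, $|a|\le Cg^{-3/4}$. The left side of \eqref{err} and $|E_1|$ are at most $C_*g^{-1/2}+CJ$.
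\end{lemma}

\begin{proof}
Let $Z=\pa(ga,Y)$. The commutator $[\pa,D_t]$ is $g^{-1}\pa$ times bounded coefficients. Differentiating \eqref{str}, we therefore get
\[
|D_tZ|\le\Lambda_0g^{-1}\big(|Z|+1+|\pa^2\vp|+g|\pa^2w'|\big).
\]
Only the pointwise bounds \eqref{boot} enter here, so $\Lambda_0$ does not depend on $p$. Fix
\[
\Lambda=1+\Lambda_0/c_*,\qquad p=36(\Lambda+1).
\]
Lemmas \ref{l1} and \ref{l3} give $\langle Z\rangle_\Lambda\le C(1+\NN{w'}_{g^{-\Lambda-1}})$.

On the other hand, \eqref{Si} and $|a|\le C/g$ imply $\|S_1\|_{p,g^{-1}}\le C$. Also $|\pa(\si a)|\le Cg^{-1}(1+|Z|)$. So \eqref{lin1} and \eqref{tan} give $\NN{w'}_{g^{-\Lambda-1}}\le C(1+\de\langle Z\rangle_\Lambda)$. Both norms are finite by Lemma \ref{loc}. Hence
\[
\NN{w'}_{g^{-\Lambda-1}}\le C .
\]

Apply Lemma \ref{A2} to $\pa w'$ on a rescaled cell at each time, and use H\"older's inequality in time. By Lemma \ref{l4}, the time average of $\sup_{\rm cell}|\pa w'|$ over a cylinder is at most
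\[
C\big(\ve g_0^{-2/3}\big)^{1-3/p}g_0^{-3(\Lambda+1)/p}\le C\ve^{1/2}g_0^{-3/4}.
\]
Cover the path by cylinders as in Lemma \ref{l3}. Then \eqref{path} and \eqref{layer} give \eqref{J}.

By Lemma \ref{l4}, $|\vp'|\le CJ$. Integrating \eqref{Da} along particle paths now gives $|a|\le Cg^{-3/4}$. Hence $\de|a|\le CJ$, and the last assertion follows from \eqref{err}.
\end{proof}

We can now bound the rescaled density by a constant that does not depend on $K$.

\begin{lemma}\label{l6}
$\si+\si^{-1}\le C_*$.
\end{lemma}

\begin{proof}
Let $h_3$ be a small number, to be chosen independently of $\de$. Let $t_3$ be the first time at which $h=h_3$, or $t_3=T$ if there is none. By \eqref{vW} and \eqref{phi},
\[
|D_t\log\si|=|\dS v+W_z|\le C_*g^{-1/2}+C\ve/g .
\]
Hence, for $\de$ small in terms of $h_3$,
\begin{equation}\label{early}
|\log\si|\le C_*+C\de^{1/2}/h_3\le C_*+1\qquad\text{on }[0,t_3].
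\end{equation}

Suppose that $t_3<T$. If $h_3$ is small, then $t_3>t_1$, so \eqref{late} holds on $[t_3,T]$. Let a bar denote the mean over $z\in(0,1)$. Write $\simeq$ for equality up to a term bounded by $C(g^{-3/4}+J)$. By \eqref{h1} and \eqref{J}, the integral of such a term over $[t_3,T]$ is at most $C(h_3^{1/4}+\de^{1/4})$, along a particle path or for fixed $y$. We choose $h_3$, and then $\de$, so that this is at most $1$ for the terms that occur below.

By \eqref{mass} and Lemma \ref{l5}, $\pa_t\log\bar\si\simeq0$. Together with \eqref{early} this gives
\begin{equation}\label{col}
c_*\le\bar\si\le C_* .
\end{equation}
The mean of $D_t\log\si$ is $-\dS\bar v\simeq0$. Subtracting from \eqref{S} its mean, we get
\begin{equation}\label{S2}
\nu D_t\log\si\simeq\bar P-P-(F-\bar F).
\end{equation}

Put $\psi=\de\int_0^z\si m\,dz'$. Then $|\psi|\le C\de$ and $\nS\psi\simeq0$. By \eqref{mass} and \eqref{Fz},
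\[
\psi_t+W\psi_z=\de\int_0^z\big(\si D_tm-\dS(\si vm)\big)\,dz'\simeq F-F|_{z=0}.
\]
Subtracting the mean gives $D_t(\psi-\bar\psi)\simeq F-\bar F+\de\,\overline{\si Wm}$. Add this to \eqref{S2} and use \eqref{vW}:
\begin{equation}\label{zl}
D_t\big(\nu\log\si+\psi-\bar\psi\big)\simeq\frac\de g\Big(R\,\overline{\si\theta/j}-R\si\theta/j+\overline{\si m\,N\cdot w}\Big).
\end{equation}
The last mean is at most $C\de^{1/2}$ in absolute value, and $c_*\le\theta/j\le C_*$. In view of \eqref{col}, there is a number $\si_*\le C_*$ such that the right side of \eqref{zl} is negative where $\si\ge\si_*$ and positive where $\si\le1/\si_*$. We may assume that $1/\si_*<\si<\si_*$ at time $t_3$.

We conclude as in \cite{Zl}. If $\si>\si_*$ at some point, follow the particle back to the last time at which $\si=\si_*$, and integrate \eqref{zl} from there. This gives $\nu\log(\si/\si_*)\le1+C\de$. The lower bound is obtained in the same way.
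\end{proof}

\begin{lemma}\label{l7}
$|\pa\si|\le C_*$.
\end{lemma}

\begin{proof}
Fix a particle path, and put $\mathcal Y(t)=1+\sup_{s\le t}|Y(s)|$ along it. By Lemma \ref{l6}, $|\pa_z\log\si|\le C_*\mathcal Y$. Equation \eqref{a} and Lemma \ref{l5} give
\[
|D_ta|\le C_*g^{-1/2}|a|+C_*g^{-3/2}\mathcal Y+CJ/g .
\]
By \eqref{h2}, \eqref{path} and \eqref{J},
\begin{equation}\label{aY}
|a(t)|\le C_*g^{-1/2}\mathcal Y(t)+C\de^{1/4}g^{-3/4}\le C_*g^{-3/4}\mathcal Y(t).
\end{equation}

Consider the sum of the second and third terms on the left of \eqref{Y}. For $t\le\de^{1/2}$ its absolute value is at most $C\de\le CJ$. For $t\ge\de^{1/2}$ we have $P\ge c_*\de/g$ and $|\pa_z(\theta/j)|\le C_*$. So the sum then has the sign of $Y$ whenever $|Y|\ge Y_*$, for a suitable $Y_*\le C_*$.

On the right of \eqref{Y} we use Lemma \ref{l5} and $|v_z\cdot a|\le(C_*+C\ve)|a|\le C_*|a|+CJ$. With \eqref{aY} we obtain
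\[
D_t(|Y|-Y_*)_+\le C_*g^{-1/2}\mathcal Y+C_*|a|+CJ\le C_*g^{-3/4}\mathcal Y+CJ .
\]
Since $\int_0^Tg^{-3/4}dt\le C_*$, Gronwall's inequality and \eqref{J} give $\mathcal Y\le C_*$. Then \eqref{aY} gives $g|a|\le C_*$, and the lemma follows.
\end{proof}

The bounds in Lemmas \ref{l6} and \ref{l7} do not depend on $K$. We take $K$ to be at least twice their sum, and large enough for the initial data. This completes the proof of Proposition \ref{prop}.

\section{Proof of Theorems \ref{th1} and \ref{th2}}

\begin{proof}[Proof of Theorem \ref{th1}]
Take $K,K_1,p,\de_0$ from Proposition \ref{prop}. Let $[0,T^*)$ be the maximal interval of Lemma \ref{loc}. The quantities in \eqref{boot} are continuous, and the inequalities are strict at $t=0$. By the proposition they hold on all of $[0,T^*)$. In particular, $T^*<\infty$ by \eqref{h2}.

Suppose that $h$ were bounded below on $[0,T^*)$. Then a bounded number of cylinders would cover $(0,T)\times\Sigma\times(0,1)$ for every $T<T^*$. By \eqref{boot} and \eqref{phi}, all the quantities in the continuation criterion would be finite, which is impossible. In view of \eqref{h1}, it follows that $h\to0$ as $t\to T_\de:=T^*$.

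By Lemma \ref{l1} and \eqref{h2}, $\xi'$ is integrable. Hence $(q,\xi)$ has a limit at $T_\de$, and \eqref{h1} gives \eqref{hit}. The estimates \eqref{rho} and \eqref{close} follow from Lemmas \ref{l6} and \ref{l1}. The upper bound for $\theta$ follows from \eqref{close} and Lemma \ref{qs}.

The convergence of the motion is Lemma \ref{l2}. It implies $h(q^0(T_\de))\to0$, so $\liminf T_\de\ge T^0$. For $t_1<t_2<T^0$ we also have $T_\de\le t_2+h(t_2)/c_*$. Letting $\de\to0$ and then $t_2\to T^0$, we obtain \eqref{conv}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th2}]
The estimate \eqref{drag1} was proved in Lemma \ref{l2}. For \eqref{drag2} we may take $|\xi|=1$. By Lemma \ref{qs} and \eqref{D},
\[
\cD U=-u_B|_{z=0}\otimes n+\cO(g^{1/2}).
\]
Since $Q(\zeta\otimes n)=\mu|\zeta|^2+(\mu+\lambda)(\zeta\cdot n)^2$, we get
\[
\xi\cdot\cR(q)\xi=\int_\Sigma\frac{\mu|u_B|^2+(\mu+\lambda)(u_B\cdot n)^2}g\,dy+O\Big(\int_\Sigma g^{-1/2}dy\Big).
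\]
The last integral is bounded, because $g\ge c_*|y-y(q)|^2$. For the same reason, freezing the numerator at $y(q)$ produces a bounded error. In normal coordinates $s$ centred at $y(q)$ we have $g=h+\frac12\mathsf Hs\cdot s+O(|s|^3)$. Therefore
\[
\int_\Sigma\frac{dy}g=\frac{2\pi}{\sqrt{\det\mathsf H}}\log\frac1h+O(1),
\]
and \eqref{drag2} follows.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
By Theorem \ref{th1}, it suffices to show that the solution of \eqref{ode} ends in a regular impact. By symmetry the ball moves along the axis without rotating. The height $H$ of its lowest point above the bottom satisfies
\[
MH''=-r(H)H'-M|\mathbf f|,\qquad H'(0)=0 .
\]
Here $0<r(H)\le C(1+|\log H|)$ for $0<H\le H(0)$, by Lemma \ref{qs}. Hence $H'<0$ for $t>0$, and
\begin{equation}\label{fall}
-MH'(t)=M|\mathbf f|\,t-\int_{H(t)}^{H(0)}r(s)\,ds .
\end{equation}
The integral is bounded. So $H$ reaches zero at a finite time $T^0$, and $H'$ has a limit there.

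If this limit were zero, \eqref{fall} would give
\[
-MH'(t)\le\int_0^{H(t)}r(s)\,ds\le CH(1+|\log H|).
\]
Since $\int_0dH/(H|\log H|)=\infty$, the function $H$ could not then vanish in finite time. Thus $H'(T^0)<0$. The other two conditions for a regular impact hold by assumption.
\end{proof}

\appendix
\section{Some standard estimates}

Let $Q_r=(-r,0)\times B_r\times(0,1)$, where $B_r\subset\R^2$ is the disc of radius $r$. Let $\mathcal A$ be a second order system whose coefficients are bounded and measurable. Assume that its leading coefficients satisfy the Legendre--Hadamard condition uniformly, and that they are H\"older continuous in space, uniformly in time. The following lemma contains the solvability theorems of Dong and Kim \cite{DK} for the Dirichlet problem, and their usual localizations.

\begin{lemma}\label{A1}
Let $p>10$. On a smooth compact region with boundary, the problem $f_t-\mathcal Af=f_0\in L^p$, with zero boundary values and compatible initial values in $W^{2-2/p,p}$, has a unique solution in $W^{2,1}_p$. Its norm is bounded by the norms of the data.

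If $f=0$ at $z=0,1$, then
\[
\|f\|_{W^{2,1}_p(Q_1)}+\|(f,\nabla f)\|_{L^\infty(Q_1)}\le C\big(\|f_t-\mathcal Af\|_{L^p(Q_2)}+\|f\|_{L^2(Q_2)}\big).
\]
If, in addition, the leading coefficients are Lipschitz in space and $f_t-\mathcal Af=f_0+\div f_1$, then
\[
\|\nabla f\|_{L^p(Q_1)}+\|f\|_{L^\infty(Q_1)}\le C\big(\|f_0\|_{L^{p/2}(Q_2)}+\|f_1\|_{L^p(Q_2)}+\|f\|_{L^2(Q_2)}\big).
\]
The constants depend only on $p$ and on the stated bounds for the coefficients.
\end{lemma}

The supremum bounds come from the parabolic Sobolev embeddings. In the last estimate the contribution of $f_0$ is handled by the $W^{2,1}_{p/2}$ theory, which controls the gradient in $L^\infty$ because $p/2>5$.

\begin{lemma}[Gagliardo--Nirenberg \cite{Ni}]\label{A2}
On $B_1\times(0,1)$ and for $p>3$,
\[
\|f\|_{L^\infty}\le C\|f\|_{L^p}^{1-3/p}\|f\|_{W^{1,p}}^{3/p}.
\]
\end{lemma}

\end{document}
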